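\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\X}{\mathcal X}
\newcommand{\Lef}{\mathscr L}
\newcommand{\eu}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
{\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}}
\numberwithin{equation}{section}

\begin{document}

\title[Spherical periods of Deligne-Lusztig characters]{A short proof of Shi's formulas for spherical periods of Deligne-Lusztig characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C33}

\begin{abstract}
We give short proofs of the two formulas of F.~Shi for the period of a Deligne-Lusztig character along a connected spherical subgroup. The closed formula is obtained directly from an Euler characteristic, with no Green functions and no passage to a limit. The general formula follows from an elementary periodicity theorem. Neither proof uses character sheaves or needs $q$ to be large.
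\end{abstract}

\maketitle

\section{Introduction}

\subsection{An overview}
Let $\mathrm k$ be an algebraic closure of a finite field $\mathbb F_q$ of characteristic $p$. Let $G$ be a connected reductive group over $\mathrm k$, defined over $\mathbb F_q$, with Frobenius map $F$. Let $H\subset G$ be an $F$-stable connected spherical subgroup, so that a Borel subgroup has finitely many orbits on $\X:=G/H$ (see \cite[2.6]{Kn}). Choose an $F$-stable maximal torus $T$, a character $\chi$ of $T^F$, and a Borel subgroup $B=TU$ with unipotent radical $U$. The group $B$ need not be $F$-stable. Write $\dd:B\to T$ for the projection. The \emph{period} of the Deligne-Lusztig character $R^G_{T,\chi}$ is
$$
\langle R^G_{T,\chi},1_{H^F}\rangle_{H^F}=\frac1{|H^F|}\sum_{h\in H^F}R^G_{T,\chi}(h).
$$

Lusztig \cite{L1} computed it for symmetric subgroups, and Reeder \cite{R} studied restrictions to reductive subgroups by enlarging the ground field. Extending Reeder's method, Shi found, for large $q$, a formula that holds for every $H$ as above \cite[Theorem 3.24]{Shi}. From it Shi derived a closed formula \cite[Theorems 1.3 and 4.33]{Shi} under the following hypothesis.
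\begin{itemize}
\item[$(\star)$] For each Borel subgroup $B'$ of $G$, some dense open subset of $B'\cap H$ consists of semisimple elements.
\end{itemize}
We reprove both formulas. To state the closed one, write $\sigma(K)$ for the $\mathbb F_q$-rank of a group $K$.

\begin{defn}
The set $\Omega_T$ consists of the pairs $\omega=(c,X)$ in which $c$ is a connected component of $\dd(B\cap gHg^{-1})$ for some $g\in G$, and $X$ is an irreducible component of maximal dimension of the fixed locus $\X^c$. Let $\Omega_T^F$ be the subset where both $c$ and $X$ are $F$-stable. For $\omega\in\Omega_T^F$, put
$$
\sigma_\omega:=\sigma(C_G(c)^\circ),\qquad t_{\omega,\chi}:=\frac1{|c^F|}\sum_{s\in c^F}\chi(s).
$$
\end{defn}

\begin{thm}\label{t-closed}
Assume $(\star)$. Then, for every $q$,
$$
\langle R^G_{T,\chi},1_{H^F}\rangle_{H^F}=\sum_{\omega\in\Omega_T^F}(-1)^{\sigma(T)+\sigma_\omega}\,t_{\omega,\chi}.
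$$
\end{thm}

The general formula needs more notation and is stated as Theorem \ref{t-general}. For $\nu\geq1$, let $\chi_\nu$ be the composite of $\chi$ with the norm $T^{F^\nu}\to T^F$, and let $\mathrm P(\nu)$ be the period formed with $(F^\nu,\chi_\nu)$ in place of $(F,\chi)$. We deduce the general formula from the next result, which strengthens \cite[Theorem 1.5]{Shi} and does not assume $(\star)$.

\begin{thm}\label{t-periodic}
There is an integer $\kappa\geq1$, independent of $\chi$, with $\mathrm P(\nu+\kappa)=\mathrm P(\nu)$ for all $\nu\geq1$.
\end{thm}

\subsection{Structure of this paper}
In \cite{Shi}, the function $\mathrm P$ is shown to be constant on a progression because it is an integer-valued ratio of exponential sums that has a limit. This rests on Lusztig's description of Green functions by character sheaves \cite{L2}. The closed formula is then extracted from the limit by comparing three sets of irreducible components. Variants of that method appear in \cite{LMS,SW}.

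We work instead with the variety of pairs $(x,u)\in\X\times U$ such that $F(x)=ux$. Section \ref{s-lef} expresses the period through its Lefschetz numbers. In Section \ref{s-general} we count its points to prove Theorem \ref{t-periodic}, and obtain the general formula. In Section \ref{s-closed}, which is independent of Section \ref{s-general}, we prove Theorem \ref{t-closed} by cutting the variety along the $B$-orbits of $\X$. A torus action reduces each piece to the intersection of a stabilizer with a Bruhat cell. The key observation (Proposition \ref{p-sign}) is that the Euler characteristics attached to two adjacent cells cancel.

Several ingredients are borrowed. Partitioning such a variety and enlarging the action of $T^F$ is the method of \cite[\S6]{DL}, used for symmetric spaces in \cite{L1} and more recently in \cite{LN}. The point count is a form of Shintani descent \cite{DM1}. Proposition \ref{p-sign} is a version of the familiar rank one calculation for Hecke modules on Borel orbits \cite{LV,Kn,KS}. Sections \ref{ss-strata} and \ref{ss-limit} condense the estimates of \cite{R,Shi}, whose dimension count also occurs in \cite{AA}. Lemma \ref{l-stab} and Corollary \ref{c-omega} correspond to \cite[Propositions 4.10 and 4.30]{Shi} and receive shorter proofs. No result of \cite{Shi} is assumed.

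\subsection{Conventions}
Fix a prime $\ell\neq p$ and an isomorphism $\Qlb\simeq\mathbb C$. Varieties are quasi-projective over $\mathrm k$ and may be reducible. Subgroups, fibres and fixed loci carry the reduced structure, and $\dim\emptyset=-\infty$. Superscripts denote fixed loci, and $K_x$ is the stabilizer in $K$ of a point $x\in\X$. For semisimple $s\in G$ we put $G_s:=C_G(s)^\circ$. Finally, $\mathcal P_d:=\{1,1+d,1+2d,\dots\}$.

\section{Periods as Lefschetz numbers}\label{s-lef}

\subsection{Standard properties}
For an automorphism $g$ of finite order of a variety $Z$, put
$$
\Lef(g,Z):=\sum_i(-1)^i\Tr(g,H^i_c(Z,\Qlb)),\qquad \eu(Z):=\Lef(1,Z).
$$
These are integers, so $\Lef(g^{-1},Z)=\Lef(g,Z)$. We use the following facts; see \cite[3.2, 6.5]{DL}, \cite[Chapter 10]{DM2} and \cite[\S7.1]{Ca}.
\begin{itemize}
\item[(L1)] $\Lef(g,-)$ is additive for finite partitions into $g$-stable locally closed subsets.
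\item[(L2)] If all fibres of a $g$-equivariant morphism $Z\to Z'$ are affine spaces of one dimension (possibly $0$), then $\Lef(g,Z)=\Lef(g,Z')$.
\item[(L3)] If a finite group $\Gamma$ acts on $Z$ and commutes with $g$, then $\Lef(g,Z/\Gamma)=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\Lef(g\gamma,Z)$.
\item[(L4)] If $g$ has order prime to $p$, then $\Lef(g,Z)=\eu(Z^g)$.
\item[(L5)] A connected algebraic group acting on $Z$ acts trivially on $H^i_c(Z,\Qlb)$.
\item[(L6)] If $\Phi$ is a Frobenius map of $Z$ commuting with $g$, then $\sum_{k\geq1}|Z^{g\Phi^k}|z^k$ is a rational function of $z$ with value $-\Lef(g,Z)$ at $z=\infty$.
\end{itemize}
By (L3) and (L4), we have $\eu(Z)=|\Gamma|\,\eu(Z/\Gamma)$ when $\Gamma$ acts freely and has order prime to $p$. If a torus $R$ acts on $Z$, then $\eu(Z)=\eu(Z^r)$ for each $r\in R$ by (L4) and (L5). Finitely many elements $r$ cut out $Z^R$, so iteration gives $\eu(Z)=\eu(Z^R)$.

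\subsection{The variety $\Sigma$}
Let $V$ be the unipotent radical of any Borel subgroup containing $T$. Put
$$
\Sigma:=\{(x,v)\in\X\times V: F(x)=vx\},
$$
and let $t\in T^F$ act by $(x,v)\mapsto(tx,tvt^{-1})$.

\begin{lem}\label{l-sigma}
We have $\displaystyle\langle R^G_{T,\chi},1_{H^F}\rangle_{H^F}=\frac1{|T^F|}\sum_{t\in T^F}\chi(t)\Lef(t,\Sigma)$.
\end{lem}

\begin{proof}
Let $G^F\times T^F$ act on $Y=\{g\in G:g^{-1}F(g)\in V\}$ by left and right translation. Then $R^G_{T,\chi}$ is the $\chi$-isotypic part of the alternating sum of the $H^i_c(Y,\Qlb)$, whichever $V$ is used \cite[1.20, 4.3]{DL}. By (L3), the asserted formula holds with $H^F\backslash Y$ in place of $\Sigma$.

The map $Y\to\Sigma$, $g\mapsto(g^{-1}H,F(g)^{-1}g)$, is $T^F$-equivariant, and its nonempty fibres are the $H^F$-orbits. It is also surjective. Indeed, given $(x,v)\in\Sigma$, write $v=F(g)^{-1}g$ by Lang's theorem. Then $gx$ is fixed by $F$. As $H$ is connected, $gx=\gamma H$ for some $\gamma\in G^F$, and $\gamma^{-1}g$ maps to $(x,v)$. Now apply (L2).
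\end{proof}

\section{The general formula}\label{s-general}

\subsection{Periodicity}
Choose $d_0\geq1$ with $F^{d_0}(B)=B$. Let $m$ be the sum, over the $B$-orbits in $\X$, of the number of components of a stabilizer. By Lang's theorem, $B^{F^n}$ has at most $m$ orbits on $\X^{F^n}$ whenever $d_0\mid n$. Put $\kappa:=d_0\cdot m!\cdot|T^F|$.

\begin{proof}[Proof of Theorem \ref{t-periodic}]
Let $\Sigma_\nu$ be the variety $\Sigma$ formed with $F^\nu$ and $V=U$. For $n$ divisible by $d_0\nu$, set
$$
a_\nu(n):=\frac1{|T^{F^\nu}|}\sum_{t\in T^{F^\nu}}\chi_\nu(t)\,|\Sigma_\nu^{tF^n}|.
$$
By Lemma \ref{l-sigma} and (L6), the series $\sum_{k\geq1}a_\nu(kn)z^k$ has the value $-\mathrm P(\nu)$ at infinity. It therefore suffices to prove $a_{\nu+\kappa}(n)=a_\nu(n)$ for all $n$ divisible by $d_0\nu(\nu+\kappa)$.

Write $r\in T^{F^n}$ as $F^\nu(\lambda)\lambda^{-1}$ with $\lambda\in T$. Its norm to $T^{F^\nu}$ is $t=F^n(\lambda)\lambda^{-1}$, and $\chi_n(r)=\chi_\nu(t)$. The map $(x,u)\mapsto(\lambda^{-1}x,\lambda^{-1}u\lambda)$ is a bijection
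$$
\{(x,u)\in\X^{F^n}\times U^{F^n}:F^\nu(x)=rux\}\longrightarrow\Sigma_\nu^{tF^n}.
$$
Since the norm is surjective, averaging over $r$ gives
\begin{equation}\label{e-trace}
a_\nu(n)=|U^{F^n}|\cdot\Tr\bigl(F^{-\nu}\varepsilon,\ \mathbb C[\X^{F^n}]\bigr),\qquad
\varepsilon:=\frac1{|B^{F^n}|}\sum_{b\in B^{F^n}}\chi_n(\dd(b))\,b.
\end{equation}
Here $F$ acts by permuting the finite set $\X^{F^n}$, and $\varepsilon$ does not depend on $\nu$.

Let $x$ run over representatives of the $B^{F^n}$-orbits. The nonzero vectors $\varepsilon[x]$ form a basis of the image of $\varepsilon$, and $\varepsilon[bx]=\chi_n(\dd(b))^{-1}\varepsilon[x]$. The operator $F^{d_0}$ commutes with $\varepsilon$. Hence it acts on this image by a monomial matrix of size at most $m$, whose nonzero entries are $|T^F|$-th roots of unity. Thus $F^\kappa\varepsilon=\varepsilon$, and \eqref{e-trace} gives $a_{\nu+\kappa}(n)=a_\nu(n)$.
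\end{proof}

\subsection{Strata of $T$}\label{ss-strata}
For $s\in T$, let $\jmath(s)$ be the set of subtori of $T$ that contain $s$ and are $G$-conjugate to a maximal torus of $H$. A \emph{stratum} is a nonempty fibre $\tau$ of the map $s\mapsto(\jmath(s),G_s)$. There are finitely many strata, and each is open in a closed subgroup of $T$, namely the intersection of the centre of $G_s$ with the members of $\jmath(s)$. Let $\mathcal B$ be the variety of Borel subgroups of $G$, and put $N_s:=\{g\in G:g^{-1}sg\in T\}$.

\begin{lem}\label{l-dim}
The sets $N_s$, $\X^s$ and $\mathcal B^s$ depend only on the stratum $\tau$ containing $s$. For unipotent $u\in G_s$, we have
$$
\delta(\tau,u):=\dim C_{G_s}(u)-\dim\tau-\dim\X^{su}-\dim\mathcal B^{su}\geq0.
$$
\end{lem}

\begin{proof}
We have $N_s=G_sN_G(T)$, and $\mathcal B^s$ consists of the Borel subgroups containing a maximal torus of $G_s$. If $s$ fixes $x\in\X$, then $s$ lies in a maximal torus of the stabilizer of $x$, which is a connected group. This torus is $G_s$-conjugate into $T$. Hence $\X^s=\bigcup_{S\in\jmath(s)}G_s\cdot\X^S$, and the first assertion follows.

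The variety $I=\{(g,y)\in G\times(\X\times\mathcal B):gy=y\}$ has dimension $\dim G$, because $G$ has finitely many orbits on $\X\times\mathcal B$. A conjugacy class meets $\tau u$ in a finite set, so the union of the conjugates of $\tau u$ has dimension $\dim G+\dim\tau-\dim C_{G_s}(u)$. Over this union, the fibres of $I\to G$ are isomorphic to $\X^{su}\times\mathcal B^{su}$. This gives the inequality.
\end{proof}

We may thus write $G_\tau$, $\X_{\tau,u}$, $\mathcal B_{\tau,u}$ and $\bar N_\tau$ for $G_s$, $\X^{su}$, $\mathcal B^{su}$ and the finite set $G_s\backslash N_s$. For $F$-stable $\tau$, we represent each $\bar\gamma\in\bar N_\tau^F$ by some $\gamma\in G^F$. Let $Q^\nu_{\tau,\gamma}$ be the Green function of $G_\tau^{F^\nu}$ attached to $\gamma T\gamma^{-1}$. Let $\mathcal C(Z)$ be the number of $F$-stable irreducible components of maximal dimension of a variety $Z$.

\subsection{Passage to the limit}\label{ss-limit}

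\begin{defn}\label{d-adm}
An integer $d\geq1$ is \emph{admissible} if the following conditions hold for all $F$-stable strata $\tau$, all $\bar\gamma\in\bar N_\tau^F$ and all unipotent $u\in G_\tau^F$.
\begin{itemize}
\item[(i)] For $\nu\in\mathcal P_d$, every $F^\nu$-stable stratum is $F$-stable, $\bar N_\tau^{F^\nu}=\bar N_\tau^F$, and the unipotent classes of $G_\tau^F$ map bijectively to those of $G_\tau^{F^\nu}$.
\item[(ii)] $F^d$ stabilizes each irreducible component of $\X_{\tau,u}$ and of $C_{G_\tau}(u)$.
\item[(iii)] The following limits exist as $\nu\to\infty$ in $\mathcal P_d$:
$$
t_{\tau,\gamma}:=\lim\, q^{-\nu\dim\tau}\sum_{s\in\tau^{F^\nu}}\chi_\nu(\gamma^{-1}s\gamma),\qquad
q_{\tau,u,\gamma}:=\lim\, q^{-\nu\dim\mathcal B_{\tau,u}}Q^\nu_{\tau,\gamma}(u).
$$
\end{itemize}
\end{defn}

\begin{thm}\label{t-general}
Let $d$ be admissible. For every $\nu\in\mathcal P_d$, and in particular for $\nu=1$,
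\begin{equation}\label{e-general}
\mathrm P(\nu)=\sum_{\tau}\ \sum_{\bar\gamma\in\bar N_\tau^F}\ \sum_{[u]}
\frac{\mathcal C(\X_{\tau,u})\cdot q_{\tau,u,\gamma}\cdot t_{\tau,\gamma}}{|\bar N_\tau^F|\cdot\mathcal C(C_{G_\tau}(u))}.
\end{equation}
Here $\tau$ runs over the $F$-stable strata, and $[u]$ over the unipotent classes of $G_\tau^F$ with $\delta(\tau,u)=0$.
\end{thm}

\begin{proof}
By Frobenius reciprocity, $\mathrm P(1)$ is the average over $G^F$ of the class function $f(g)=R^G_{T,\chi}(g)\,|(\X^g)^F|$. The character formula \cite[Theorem 4.2]{DL} says that $R^G_{T,\chi}(g)$ vanishes unless the semisimple part of $g$ is $G^F$-conjugate into $T$, and that
$$
R^G_{T,\chi}(su)=\sum_{\bar\gamma\in\bar N_\tau^F}\chi(\gamma^{-1}s\gamma)\,Q^1_{\tau,\gamma}(u)\qquad(s\in\tau^F,\ u\in G_\tau^F\text{ unipotent}).
$$
A proportion $|N_s^F|/|G^F|$ of the $G^F$-class of $s$ lies in $T$, so
$$
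\mathrm P(1)=\sum_{s\in T^F}|N_s^F|^{-1}\sum_{u\in G_s^F\text{ unipotent}}f(su).
$$
Apply this to $F^\nu$ with $\nu\in\mathcal P_d$. By (i),
$$
\mathrm P(\nu)=\sum_{\tau,\bar\gamma,[u]}
\frac{|\X_{\tau,u}^{F^\nu}|\cdot Q^\nu_{\tau,\gamma}(u)}{|\bar N_\tau^F|\cdot|C_{G_\tau}(u)^{F^\nu}|}\sum_{s\in\tau^{F^\nu}}\chi_\nu(\gamma^{-1}s\gamma),
$$
where $[u]$ now runs over all unipotent classes of $G_\tau^F$. We may discard the terms with $\X_{\tau,u}=\emptyset$. For the varieties $Z$ in (ii), the Lang-Weil estimate gives $q^{-\nu\dim Z}|Z^{F^\nu}|\to\mathcal C(Z)$. Each term is therefore $q^{-\nu\delta(\tau,u)}$ times a quantity that tends to the fraction in \eqref{e-general}. By Lemma \ref{l-dim}, $\mathrm P(\nu)$ tends to the right side of \eqref{e-general} along $\mathcal P_d$. By Theorem \ref{t-periodic}, it is periodic on $\mathcal P_d$, so it equals its limit.
\end{proof}

\begin{rmk}
This is \cite[Theorem 3.24]{Shi}. Our strata are the nonempty sets $T_{\jmath,\iota}$ of that paper. The variety $\mathrm T(\jmath,\iota,u)$ used there is the preimage of $\X_{\tau,u}$ in $G$, and it has the same value of $\mathcal C$ because $H$ is connected. The conditions on $d_T$ in \cite[Definition 3.10]{Shi} are imposed to secure (i)--(iii), together with a further property of Green functions that we do not need.
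\end{rmk}

\begin{rmk}
Conditions (i) and (ii) hold, and $t_{\tau,\gamma}$ exists, for all sufficiently divisible $d$. Indeed, we can make $F^d$ act trivially on the finite sets involved, including the set of geometric unipotent classes of $G_\tau$. The rational classes in the geometric class of $u$ are indexed by twisted conjugacy classes of $A=\pi_0(C_{G_\tau}(u))$. The map in (i) is induced by $a\mapsto aF(a)\cdots F^{\nu-1}(a)$, which is the identity once the order of $A\rtimes\langle F|_A\rangle$ divides $d$. Each component of $\tau$ is dense in a coset $c$ of a torus. For $F$-stable $c$ and $s_0\in c^F$, the average of $\chi_\nu(\gamma^{-1}s\gamma)$ over $c^{F^\nu}$ is either always $0$ or always $\chi(\gamma^{-1}s_0\gamma)^\nu$. So it is constant on $\mathcal P_d$ once $|T^F|$ divides $d$.

The existence of $q_{\tau,u,\gamma}$ is part of the choice of $d$, both here and in \cite{Shi}, where it is derived from \cite{L2} for large $q$. One can do without it. The orthogonality relation \cite[Theorem 6.9]{DL} gives
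$$
Q^\nu_{\tau,\gamma}(u)^2\leq|N_G(T)/T|\cdot|C_{G_\tau}(u)^{F^\nu}|/|T^{F^\nu}|,
$$
and $\dim C_{G_\tau}(u)=\dim T+2\dim\mathcal B_{\tau,u}$ by \cite[6.10]{Hu}. So the sequences defining the $q_{\tau,u,\gamma}$ are bounded, and they converge along some infinite subset of $\mathcal P_d$. If $\kappa\mid d$, the proof above gives \eqref{e-general} for every $q$, with the limits taken along this subset.
\end{rmk}

\section{The closed formula}\label{s-closed}

We assume $(\star)$ throughout this section.

\subsection{Stabilizers of Borel orbits}
We recall the structure of a closed subgroup $K\subset B$ \cite[Theorems 16.26 and 16.27]{Mi}. After conjugating $K$ by an element of $B$, we have $K=\dd(K)\ltimes(K\cap U)$. Every diagonalizable subgroup $A\subset K$ is then conjugate to $\dd(A)$ under $K\cap U$.

Let $O$ be a $B$-orbit in $\X$. The group $T_O:=\dd(B_y)$ does not depend on $y\in O$. We fix a point $x=x_O\in O$ with $B_x=T_O\ltimes U_x$. Note that $T_O$ is the stabilizer in $T$ of every point of $Tx$.

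\begin{lem}\label{l-stab}
Let $S=T_O^\circ$. Then $U_x$ is connected and $C_{U_x}(S)=1$.
\end{lem}

\begin{proof}
The subgroup $SU_x$ is open in $B_x$, so its semisimple elements are dense by $(\star)$. They form the image of the map $U_x\times S\to SU_x$, $(u,s)\mapsto usu^{-1}$. This image lies in the identity component, so $SU_x$ and $U_x$ are connected. The map is dominant between varieties of equal dimension, and it is invariant under right translation of $u$ by $C_{U_x}(S)$. Thus $C_{U_x}(S)$ is finite. The group $S\times C_{U_x}(S)$ is connected, being the centralizer of a torus in a connected group, so $C_{U_x}(S)=1$.
\end{proof}

\subsection{The set $\Omega_T$}
Let $c\subset T$ be a coset of a subtorus. We write $M:=C_G(c)^\circ$, $B_M:=B\cap M=C_B(c)$ and $U_M:=U\cap M=C_U(c)$. The group $M$ is reductive, with Borel subgroup $B_M$.

\begin{lem}\label{l-fixed}
The set $O^c$ is empty unless $c\subset T_O$, and in that case $O^c=B_Mx_O$. The stabilizer of $x_O$ in $B_M$ contains $T_O$, and it equals $T_O$ if $c$ is a component of $T_O$.
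\end{lem}

\begin{proof}
Put $x=x_O$. Suppose that $c$ fixes $bx$ with $b\in B$. Then $b^{-1}cb\subset B_x$, and applying $\dd$ gives $c\subset T_O$. The closed subgroup generated by $b^{-1}cb$ is diagonalizable. So, after multiplying $b$ on the right by an element of $U_x$, we have $b^{-1}ab=\dd(b^{-1}ab)=a$ for all $a\in c$. Thus $b\in B_M$. Conversely, if $c\subset T_O$, then $c$ fixes $B_Mx$ pointwise. The stabilizer of $x$ in $B_M$ is $T_O\,C_{U_x}(c)$, and the last assertion follows from Lemma \ref{l-stab}.
\end{proof}

\begin{cor}\label{c-omega}
The map $(O,c)\mapsto(c,\overline{O^c})$ is a bijection onto $\Omega_T$ from the set of pairs formed by a $B$-orbit $O$ and a component $c$ of $T_O$.
\end{cor}

\begin{proof}
For any coset $c$ of a subtorus, $\X^c$ is the finite disjoint union of the irreducible sets $O^c$ with $c\subset T_O$. By Lemma \ref{l-fixed}, $\dim O^c\leq\dim B_M-\dim c$, with equality exactly when $c$ is a component of $T_O$.
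\end{proof}

The proof also shows that $c$ occurs in $\Omega_T$ if and only if $\dim\X^c=\dim B_M-\dim c$. In particular, $\Omega_T$ does not depend on $B$.

\subsection{The sign}
Fix a pair $(O,c)$ as in Corollary \ref{c-omega}, and put $x=x_O$, $S=T_O^\circ$ and $X=\overline{O^c}$. The torus $S$ is central in $M$ and acts trivially on $\X^c$. The connected group $M$ preserves the component $X$ of $\X^c$, so $X=\overline{B_Mx}=\overline{Mx}$. For $w$ in the Weyl group of $M$, of length $l(w)$ relative to $B_M$, put
$$
Z_w:=(M_x\cap B_MwB_M)/S.
$$

\begin{prop}\label{p-sign}
We have $\eu(Z_w)=(-1)^{l(w)}|T_O/S|$.
\end{prop}

\begin{proof}
Lemma \ref{l-fixed} gives $Z_1=T_O/S$. It remains to prove $\eu(Z_w)+\eu(Z_{wr})=0$ for each simple reflection $r$. Let $P=B_M\cup B_MrB_M$. Then
$$
Z_w\sqcup Z_{wr}=(M_x\cap B_MwP)/S,
$$
and $P_x/S$ acts freely on this variety by right translation. It is therefore enough to find a torus in $P_x$ of dimension greater than $\dim S$.

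Since $Px\subset X$, we have $\dim P_x\geq\dim P-\dim X=\dim S+1$. A Borel subgroup of $P_x^\circ$ contains the central torus $S$. It does so properly, because a connected group with a nilpotent Borel subgroup is equal to that subgroup \cite[11.5]{Bo}. This Borel subgroup lies in $g^{-1}B_Mg$ for some $g\in P$, so the point $y=gx\in\X^c$ satisfies $\dim(B_M)_y>\dim S=\dim c$. Apply Lemma \ref{l-fixed} to the orbit $O'=By$. It shows that $c$ lies in $T_{O'}$ but is not a component of it, so $\dim T_{O'}>\dim S$. It also shows that $(B_M)_y$ contains a conjugate of $T_{O'}^\circ$. As $g^{-1}(B_M)_y\,g\subset P_x$, this provides the torus.
\end{proof}

\subsection{The contribution of an orbit}
We now take $V=F(U)$ in the definition of $\Sigma$. For a $B$-orbit $O$, let $\Sigma_O$ be the $T^F$-stable part of $\Sigma$ lying over $O$, and keep the notation $x=x_O$, $S=T_O^\circ$. If a component $c$ of $T_O$ is $F$-stable, then so are $S$ and $M$, and we put
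$$
\Sigma_{O,c}:=\{(z,u,u')\in Tx\times U_M\times F(U_M):u'F(z)=uz\}.
$$

\begin{lem}\label{l-local}
Let $t\in T^F$. If $t$ lies in an $F$-stable component $c$ of $T_O$, then $\Lef(t,\Sigma_O)=\eu(\Sigma_{O,c})$. Otherwise $\Lef(t,\Sigma_O)=0$.
\end{lem}

\begin{proof}
Consider
$$
\Sigma':=\{(z,u,u')\in Tx\times U\times F(U):u'F(z)=uz\}
$$
and the map $\Sigma'\to\Sigma_O$, $(z,u,u')\mapsto(uz,F(u)u'^{-1})$. Every point of $O$ can be written as $uz$, with $z\in Tx$ unique and $u\in U$ unique modulo $U_z$. So the fibres are isomorphic to $U_x$, which is an affine space by Lemma \ref{l-stab}. The group
$$
D:=\{s\in T:s^{-1}F(s)\in F(T_O)\}
$$
contains $T^F$ and has dimension $\dim S$. For $s\in D$ and $z\in Tx$ we have $F(sz)=sF(z)$. Hence $D$ acts on $\Sigma'$ by $(z,u,u')\mapsto(sz,sus^{-1},su's^{-1})$, and our map is $T^F$-equivariant. By (L2), (L4) and the formula for torus actions, $\Lef(t,\Sigma_O)$ is the Euler characteristic of the locus in $\Sigma'$ fixed by $t$ and $D^\circ$.

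Suppose this locus is nonempty. Then $t$ and $D^\circ$ lie in $T_O$, so $D^\circ=S$ by dimension. For $s\in S$, both $F(s)$ and $s^{-1}F(s)$ lie in $F(T_O)$, hence so does $s$. Thus $F(S)=S$, and $tS$ is an $F$-stable component of $T_O$. Conversely, suppose that $t$ lies in an $F$-stable component $c$. Then $S\subset D$, so $D^\circ=S$ and $c=tD^\circ$. The fixed locus is then $\Sigma_{O,c}$.
\end{proof}

\begin{lem}\label{l-value}
Let $c$ be an $F$-stable component of $T_O$, and let $X=\overline{O^c}$. Then
$$
\eu(\Sigma_{O,c})=\begin{cases}(-1)^{\sigma(T)+\sigma(M)}\,|T^F|/|c^F|&\text{if }F(X)=X,\\0&\text{otherwise.}\end{cases}
$$
\end{lem}

\begin{proof}
Put
\begin{align*}
E&:=\{(s,u,u')\in(T/S)\times U_M\times F(U_M):u'F(s)F(x)=usx\},\\
Z&:=\{(u,b)\in U_M\times(F(B_M)/S):bF(x)=ux\}.
\end{align*}
The group $T_O/S$ acts freely on $E$ by translating $s$. Its orbits are the fibres of the surjection $E\to\Sigma_{O,c}$, $(s,u,u')\mapsto(sx,u,u')$. The group $(T/S)^F$ acts freely on $E$ by $a\cdot(s,u,u')=(as,aua^{-1},au'a^{-1})$. By Lang's theorem for $T/S$, the map $E\to Z$, $(s,u,u')\mapsto(s^{-1}us,\,s^{-1}u'F(s))$, is surjective and has these orbits as its fibres. Both groups have order prime to $p$, and $|(T/S)^F|=|T^F|/|c^F|$. Hence
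\begin{equation}\label{e-covers}
|T_O/S|\cdot\eu(\Sigma_{O,c})=\eu(E)=\frac{|T^F|}{|c^F|}\cdot\eu(Z).
\end{equation}

If $Z\neq\emptyset$, then $F(x)\in Mx$, so $X=\overline{Mx}$ is $F$-stable. This settles the second case.

Suppose now that $F(X)=X$, and choose $n\in M$ with $nB_Mn^{-1}=F(B_M)$. The $F(B_M)$-orbits of $nx$ and of $F(x)$ are both dense in $X$, so they coincide. After multiplying $n$ on the left by an element of $F(B_M)$, we may assume $F(x)=nx$. Let $B_MwB_M$ be the Bruhat cell containing $n$; it equals $U_MF(B_M)n$. Then $(u,b)\mapsto u^{-1}bn$ maps $Z$ onto $Z_w$, with fibres isomorphic to the affine space $U_M\cap F(U_M)$. By (L2) and Proposition \ref{p-sign},
$$
\eu(Z)=(-1)^{l(w)}|T_O/S|.
$$
Finally, $w$ is the relative position of $B_M$ and $F(B_M)$, so $(-1)^{l(w)}=(-1)^{\sigma(T)+\sigma(M)}$ by \cite[Proposition 7.5.2]{Ca}. Substituting in \eqref{e-covers} proves the first case.
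\end{proof}

\begin{proof}[Proof of Theorem \ref{t-closed}]
By Lemma \ref{l-sigma}, (L1) and Lemma \ref{l-local}, the period equals
$$
\sum_O\ \sum_{c}\ \frac{\eu(\Sigma_{O,c})}{|T^F|}\sum_{t\in c^F}\chi(t),
$$
where $c$ runs over the $F$-stable components of $T_O$. Put $\omega=(c,\overline{O^c})$. By Lemma \ref{l-value}, the term indexed by $(O,c)$ is $(-1)^{\sigma(T)+\sigma_\omega}t_{\omega,\chi}$ if $\omega\in\Omega_T^F$, and it is $0$ otherwise. By Corollary \ref{c-omega}, each element of $\Omega_T^F$ occurs exactly once.
\end{proof}

Combined with Theorem \ref{t-general}, this shows that $\mathrm P(\nu)$ is given by the same closed formula for all $\nu\in\mathcal P_d$ with $d$ admissible, which is the remaining assertion of \cite[Theorem 4.33]{Shi}.

\end{document}
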